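# Superconnections of Infinite Rank and the Riemann–Hilbert Correspondence for All Twisted Sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the restrictions on rank, amplitude and curvature class from Antweiler's projectively flat Riemann–Hilbert correspondence. Let $M$ be a smooth manifold and $\alpha\in H^2(M,\mathbb K^*)$ any class. We show that flat superconnections on $\alpha$-twisted vector bundles of arbitrary rank, subject to a finiteness condition on germs, form a dg-enhancement of the whole unbounded derived category of $\alpha$-twisted sheaves. Up to homotopy, the condition is also necessary. The superconnections admitting radial parallel transport are equivalent to curved $\infty$-local systems with arbitrary fibres, and to all dg-modules over the twisted chains on the based loop space. Letting $\alpha$ vary, we obtain every projective representation of the loop space, logarithmic or not. We deduce a curved form of Adams' cobar theorem. On any complex manifold, compact or not, the same method describes all twisted $\mathcal O_X$-modules and all bounded complexes with coherent cohomology.

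## 1 Introduction and outline

Let $M$ be a connected smooth manifold and let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. In its oldest form, the Riemann–Hilbert correspondence identifies three kinds of objects of finite rank:

1. flat vector bundles on $M$,
2. representations of $\pi_1(M)$,
3. locally constant sheaves of vector spaces.

Its higher version replaces flat bundles by flat $\mathbb Z$-graded superconnections. These were compared with $\infty$-local systems by Block and Smith [BS], with modules over chains on the loop space $\Omega M$ by Arias Abad and Schätz [AS], and with complexes of sheaves by Chuang, Holstein and Lazarev [CHL]. Antweiler [Ant] extended all three comparisons to superconnections whose curvature is a closed scalar 2-form $h$. His main theorem assembles them into an equivalence $\mathrm{PF}_\infty(M)\simeq\mathrm{LPRep}(\Omega M)$ between projectively flat graded bundles and logarithmic projective representations of $\Omega M$.

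This correspondence has three limitations. It sees only the classes in $H^2(M,\mathbb K^*)$ that are exponentials of de Rham classes. It sees only objects of finite total rank, which often leaves the zero category, for instance whenever $\mathbb K=\mathbb R$ and $[h]\ne0$ [Ant, §6.3]. Finally, it sees only complexes whose cohomology sheaves are locally constant.

Later work on the de Rham side is also tied to finite rank. Galvin [Ga] reaches the untwisted complexes generated by those of finite rank. On the circle these are the complexes with torsion cohomology over $\mathbb R[t^{\pm1}]$. Zeng [Ze] treats transversely holomorphic foliations in finite rank. There are two obstacles in infinite rank. A flat connection may have no flat sections at all, and an unbounded acyclic complex of projective modules need not be contractible.

We remove all three limitations. A vector bundle will be a locally free sheaf of any rank. A superconnection is *locally finite* if every finite set of germs at a point lies in a free dg-submodule of finite rank. After fixing notation in Section 2, we prove the following in Section 3.

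**Theorem (3.3.3).** *Let $\mathscr R\to\mathscr A$ be a soft resolution satisfying the assumptions of Section 3.1, such as the de Rham or the Dolbeault resolution. For every $\alpha\in H^2(X,\mathscr R^\times)$, the homotopy category of locally finite flat superconnections on $\alpha$-twisted vector bundles is equivalent to the unbounded derived category $D(\mathscr R)^\alpha$ of all $\alpha$-twisted $\mathscr R$-modules.*

No morphisms are inverted on the superconnection side. We also show that the class of superconnections cannot be enlarged, except by homotopy equivalent objects. In the Dolbeault case we obtain a model for the coherent derived category. In [Bl], [CHL] and [Ant] this requires compactness or a global bound on ranks, and the twist must be logarithmic.

**Theorem (3.5.2).** *For every complex manifold $X$ and every $\alpha\in H^2(X,\mathcal O_X^\times)$, Fredholm $\bar\partial$-superconnections form a dg-enhancement of $D^b_{\mathrm{coh}}(X)^\alpha$.*

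Sections 4 and 5 concern *complete* superconnections, whose connection part has local frames that are parallel along rays. In finite rank this is automatic. The class $\alpha$ can be represented by a singular cocycle $H$, and it determines a multiplicative local system $\Lambda_\alpha$ on $\Omega M$.

**Theorem (3.4.4, 4.3.2, 5.2.4).** *For every $\alpha\in H^2(M,\mathbb K^*)$ the following dg-categories are quasi-equivalent:*

1. *complete flat superconnections on $\alpha$-twisted vector bundles,*
2. *$H$-curved $\infty$-local systems whose fibres are arbitrary complexes,*
3. *all K-projective dg-modules over $C_*(\Omega M;\Lambda_\alpha)$.*

*They enhance the category of all complexes of $\alpha$-twisted sheaves with locally constant cohomology.*

Letting $\alpha$ vary gives the extension of Antweiler's main theorem.

**Theorem (4.4.2).** *There is an equivalence $\widehat{\mathrm{PF}}_\infty(M)\simeq\widehat{\mathrm{PRep}}(\Omega M)$ onto the category of projective representations of $\Omega M$ of arbitrary dimension and arbitrary curvature.*

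We also prove the quasi-isomorphism $\mathrm{Cobar}(C^H_*(M))\simeq C_*(\Omega M;\Lambda_\alpha)$, which is left open in [Ant, §5.5] (Theorem 5.3.1). Section 6 contains examples and determines exactly when complete superconnections with non-zero cohomology exist.

Several ideas come from elsewhere. The comparison through a soft resolution follows [Bl], [CHL] and [Ant], and the reduction to objects of degree zero in Section 5 is modelled on [Ant, §3.3]. We handle unbounded complexes with a theorem of Benson–Goodearl and Neeman, much as Christensen and Holm do over a ring [CH, Theorem 7.8]. The principle that suitably convergent connections describe all sheaves appears, for analytic stacks, in Scholze's analytic Riemann–Hilbert correspondence [Sch]. Without a twist, the purely topological comparisons are due to Holstein [Ho], and the cobar theorem to Adams and Rivera–Zeinalian [RZ]. An abstract description of twisted local systems as modules over a Thom algebra is in [CCRY]. Our functors to representations use bar constructions, and we do not compare them with the holonomy $A_\infty$-functors of [Ant].

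The table summarizes the smooth case. Every row holds for every $\alpha$. The first row for logarithmic $\alpha$ is the case treated in [Ant].

| superconnections | complexes of twisted sheaves | dg-modules over $C_*(\Omega M;\Lambda_\alpha)$ |
|---|---|---|
| finite total rank | locally constant cohomology of finite total rank | finite-dimensional cohomology |
| complete | locally constant cohomology | all |
| locally finite | all | |

## 2 Preliminaries

Complexes are graded cohomologically and may be unbounded. Manifolds are connected, Hausdorff and second countable. Let $X$ be a locally compact metrizable space of finite covering dimension, and let $\mathscr R$ be a sheaf of commutative rings on $X$.

**Definition 2.1.** A *twist* is a normalized Čech 2-cocycle $\alpha$ with values in $\mathscr R^\times$ on an open cover $(U_i)$. An *$\alpha$-twisted module* $F$ over $\mathscr R$, or over an $\mathscr R$-algebra, consists of modules $F_i$ on $U_i$ and isomorphisms $\phi_{ij}:F_j\to F_i$ on $U_i\cap U_j$ such that
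$$\phi_{ij}\phi_{jk}=\alpha_{ijk}\phi_{ik}.$$

Every class in $H^2(X,\mathscr R^\times)$ is represented by a twist. Twisted $\mathscr R$-modules form a Grothendieck category, which up to equivalence depends only on the class. Its derived category is $D(\mathscr R)^\alpha$. Stalks and local properties of $F$ refer to any of the $F_i$. The sheaf of homomorphisms between two $\alpha$-twisted modules is untwisted.

For $U\subset U_i$ open, the functor $F\mapsto F_i(U)$ is represented by a twisted module $\mathscr R_{U,i}$. Its $j$-th component is the extension by zero of $\mathscr R|_{U\cap U_j}$, and its gluing maps are $\phi_{jk}=\alpha_{jki}$.

We use two standard facts from [Go, Chapter II].

* **(S1)** Let $\mathscr S$ be a soft sheaf of rings on $X$ and let $Y\subset X$ be open or closed. Then $\mathscr S|_Y$ has partitions of unity. Every $\mathscr S|_Y$-module is $\Gamma(Y,-)$-acyclic and is generated by its global sections.
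* **(S2)** For $U$ open, $\Gamma(U,-)$ has finite cohomological dimension. It therefore preserves the exactness of any complex of $\Gamma(U,-)$-acyclic sheaves, bounded or not.

We also need the following two theorems.

**Theorem 2.2** ([BG, Theorem 2.5], [Ne, Remark 2.15 and Theorem 8.6]). *Over any ring, an acyclic complex of projective modules whose modules of cocycles are flat is contractible.*

**Theorem 2.3** (a case of [Lu, Theorem A.3.1]). *Let $(W_b)$ be an order-preserving family of open subsets of a space $Y$, indexed by a preordered set. Suppose that $\{b: y\in W_b\}$ is non-empty and downward directed for each $y\in Y$. Then $\operatorname{hocolim}_b\operatorname{Sing}W_b\to\operatorname{Sing}Y$ is a weak equivalence.*

In particular this map induces isomorphisms in homology and cohomology with local coefficients.

## 3 Riemann–Hilbert correspondence for all twisted sheaves

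### 3.1 Locally finite superconnections

Fix a twist $\alpha$ and a sheaf $\mathscr A=\mathscr A^0\oplus\dots\oplus\mathscr A^m$ of graded commutative dg $\mathscr R$-algebras. Call a dg $\mathscr A_x$-module *finite* if its underlying graded module is free of finite rank. We assume the following.

* **(A1)** $\mathscr A^0$ is soft.
* **(A2)** $\mathscr R\to\mathscr A$ is a quasi-isomorphism.
* **(A3)** For each $x$, every finite dg $\mathscr A_x$-module is homotopy equivalent to $\mathscr A_x\otimes_{\mathscr R_x}V$ for a bounded complex $V$ of finitely generated projective $\mathscr R_x$-modules.

Assumption (A3) concerns finite rank only. It is the stalkwise form of the local assumption in [CHL] and [Ant, §7.2].

**Definition 3.1.1.** A twisted $\mathscr A^0$-module is a *vector bundle* if it is locally free, of any rank. It is *locally projective* if it is locally a direct summand of a free module.

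**Lemma 3.1.2.**

1. *A locally projective twisted module $E$ is a projective object, and each $E_i$ is a summand of a free module on all of $U_i$.*
2. *Direct sums of modules $\mathscr A^0\otimes_{\mathscr R}\mathscr R_{U,i}$ are locally projective.*

*Proof.* (1) Suppose $E_i$ is a summand of a free module on $U\subset U_i$. Then $\Gamma(U,\mathcal Hom(E,N))$ is naturally a summand of a product of copies of $N_i(U)$, so it is exact in $N$ by (S1). Such sets $U$ form a basis, so $\mathcal Hom(E,-)$ is exact. It takes values in $\mathscr A^0$-modules, and hence $\operatorname{Hom}(E,-)$ is exact by (S1). The same argument shows that $E_i$ is projective on $U_i$. By (S1) it is a quotient of a free module, and thus a summand.

(2) The $j$-th component of $\mathscr A^0\otimes\mathscr R_{U,i}$ represents the exact functor $\Gamma(U\cap U_j,-)$ on $\mathscr A^0|_{U_j}$-modules. It is therefore a summand of a free module on $U_j$. This property passes to direct sums. ∎

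**Definition 3.1.3.** A *superconnection* $\mathcal M=(E,\mathbb E)$ consists of locally projective twisted modules $E^n$, $n\in\mathbb Z$, and a differential $\mathbb E$ that makes $\mathcal M=\mathscr A\otimes_{\mathscr A^0}E$ a twisted dg $\mathscr A$-module. In particular $\mathbb E^2=0$. We write
$$\mathbb E=\mathbb E_0+\nabla+\mathbb E_2+\dots+\mathbb E_m$$
according to the increase in form degree. Morphisms are all homogeneous $\mathscr A$-linear maps of twisted modules.

Superconnections form a pretriangulated dg-category. The quotient $\mathcal M/\mathscr A^{>0}\mathcal M$ is the complex $(E,\mathbb E_0)$. Restriction of scalars gives an exact functor $J$ from the homotopy category of superconnections to $D(\mathscr R)^\alpha$.

**Definition 3.1.4.** A dg $\mathscr A_x$-module is *locally finite* if each finite subset lies in a finite dg-submodule. A superconnection is *locally finite* if all its stalks are. It is *tame* if each stalk is homotopy equivalent to a locally finite module. We denote by $\widehat{\mathcal P}(\mathscr A)[\alpha]$ the dg-category of locally finite superconnections in which every $E^n$ is a vector bundle.

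Both conditions are preserved by shifts and cones. Indeed, let $f:N\to N'$ be a map of locally finite modules. Each finite submodule of $N$ is mapped into a finite submodule of $N'$, and the cones of these restrictions exhaust the cone of $f$.

### 3.2 Cell complexes

**Definition 3.2.1.** A *cell complex* is a union $P=\bigcup_nP_n$ of complexes of twisted $\mathscr R$-modules, where $P_{-1}=0$ and $P_n$ is the cone of a map $Q_n\to P_{n-1}$ from a direct sum $Q_n$ of shifts of modules $\mathscr R_{U,i}$. We put $TP=\mathscr A\otimes_{\mathscr R}P$.

**Lemma 3.2.2.**

1. *For a cell complex $P$, the module $TP$ is a locally finite superconnection and $P\to TP$ is a quasi-isomorphism.*
2. *Every complex $F$ of twisted $\mathscr R$-modules receives a quasi-isomorphism from a cell complex $P$ with $TP\in\widehat{\mathcal P}(\mathscr A)[\alpha]$.*

*Proof.* (1) By Lemma 3.1.2, $TP$ is a superconnection. The stalk $P_x$ has a basis such that the differential of each basis element involves finitely many elements from earlier stages. So $P_x$ is the directed union of the subcomplexes $V$ spanned by finitely many basis elements. Then $(TP)_x$ is the directed union of the finite modules $\mathscr A_x\otimes V$, and each $V\to\mathscr A_x\otimes V$ is a quasi-isomorphism by (A2).

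(2) Give $P_0$ one summand for each cocycle in each $F_i(U)$. Given $f:P_{n-1}\to F$, attach one cell for each pair $(z,w)$, where $z$ is a cocycle of $(P_{n-1})_i(U)$ and $w\in F_i(U)$ satisfies $dw=f(z)$. Send this cell to $w$. The resulting map $P\to F$ is surjective and injective on the cohomology of stalks.

It remains to arrange local freeness. Put $Q=\bigoplus_{j,n}\mathscr R_{U_j,j}[n]$. Choose an infinite cardinal $\kappa$ such that, on each $U_i$, all terms of $\mathscr A^0\otimes P$ and $\mathscr A^0\otimes Q$ are summands of the free module $\mathscr F$ of rank $\kappa$. Add to $P$ the cone of the identity of $Q^{\oplus\kappa}$. On $U_i$ each term of $\mathscr A^0\otimes P$ now has the form $\mathscr F\oplus N$, with $N$ a summand of $\mathscr F$. This is free by Eilenberg's swindle. ∎

**Proposition 3.2.3.** *For a cell complex $P$ and any superconnection $\mathcal N$, the map*
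$$J:H^0\operatorname{Hom}_{\mathscr A}(TP,\mathcal N)\to\operatorname{Hom}_{D(\mathscr R)^\alpha}(JTP,J\mathcal N)$$
*is bijective.*

*Proof.* By adjunction and Lemma 3.2.2(1), this is the map
$$H^0\operatorname{Hom}_{\mathscr R}(P,\mathcal N)\to\operatorname{Hom}_{D(\mathscr R)^\alpha}(P,\mathcal N).$$
Choose a K-injective resolution $\mathcal N\to I$ with injective terms [St, Tag 079P], and let $C$ be its cone. It suffices to show that $\operatorname{Hom}_{\mathscr R}(P,C)$ is acyclic.

The terms of $I_i$ are flabby, because $\mathscr R_{V,i}\to\mathscr R_{U,i}$ is injective for $V\subset U$. The terms of $\mathcal N_i$ are $\mathscr A^0$-modules. By (S1) and (S2), every complex $C_i(U)$ is acyclic. Hence so is $\operatorname{Hom}(Q_n,C)$, which is a product of shifts of such complexes. By induction each $\operatorname{Hom}(P_n,C)$ is acyclic. These complexes form a tower with surjective transition maps, so their limit $\operatorname{Hom}(P,C)$ is acyclic. ∎

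### 3.3 The functor $J$ is an equivalence

**Lemma 3.3.1.** *Let $E$ be a complex of locally projective twisted $\mathscr A^0$-modules. Suppose that $Y\otimes_{\mathscr A^0_x}E_x$ is acyclic for every $x$ and every $\mathscr A^0_x$-module $Y$. Then $E$ is contractible.*

*Proof.* Let $K\subset U_i$ be compact, and put $\mathscr S=\mathscr A^0|_K$ and $B=\Gamma(K,\mathscr S)$. By (S1), $\mathscr S$ is a projective generator of its module category. Since $K$ is compact, $\Gamma(K,-)$ commutes with direct sums. Thus $\Gamma(K,-)$ is an equivalence from $\mathscr S$-modules to $B$-modules, with inverse $N\mapsto\mathscr S\otimes_BN$.

By Lemma 3.1.2, $C=\Gamma(K,E_i|_K)$ is a complex of projective $B$-modules. For a $B$-module $N$, the complex $N\otimes_BC$ corresponds to $(\mathscr S\otimes_BN)\otimes_{\mathscr S}E_i|_K$, which is acyclic by hypothesis. So $C$ is acyclic, and its cocycles satisfy
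$$\operatorname{Tor}_1^B(N,Z^nC)=H^{n-2}(N\otimes_BC)=0.$$
By Theorem 2.2, $C$ is contractible. Hence $E$ is contractible over the interior of $K$.

These interiors cover $X$. The differential is $\mathscr A^0$-linear, so a partition of unity combines the local contractions into a global one. ∎

**Proposition 3.3.2.** *A tame superconnection $\mathcal M=(E,\mathbb E)$ with $J\mathcal M=0$ is contractible.*

*Proof.* Fix $x$ and a locally finite module $N$ homotopy equivalent to $\mathcal M_x$. Then $N$ is acyclic. For a finite submodule $N'\subset N$, choose $V$ as in (A3). We have
$$H^0\operatorname{Hom}_{\mathscr A_x}(N',N)\cong H^0\operatorname{Hom}_{\mathscr R_x}(V,N)=0.$$
So the inclusion $N'\to N$ is null-homotopic over $\mathscr A_x$.

Let $Y$ be an $\mathscr A^0_x$-module, viewed as a dg-module through the projection $\mathscr A_x\to\mathscr A_x^0$. The complex $Y\otimes_{\mathscr A_x}N$ is the filtered colimit of the complexes $Y\otimes_{\mathscr A_x}N'$, and each of them maps to it by a null-homotopic map. It is therefore acyclic. Hence $Y\otimes_{\mathscr A_x}\mathcal M_x=Y\otimes_{\mathscr A_x^0}E_x$ is acyclic.

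Lemma 3.3.1 now gives a contraction $k$ of $(E,\mathbb E_0)$. Extend it $\mathscr A$-linearly. Then $[\mathbb E,k]=1+\nu$, where $\nu$ is closed, is $\mathscr A$-linear and raises form degree. Thus $\nu$ is nilpotent, and $k(1+\nu)^{-1}$ contracts $\mathcal M$. ∎

**Theorem 3.3.3.** *The functor*
$$J:H^0(\widehat{\mathcal P}(\mathscr A)[\alpha])\to D(\mathscr R)^\alpha$$
*is an equivalence of triangulated categories. Moreover, the following are equivalent for a superconnection $\mathcal M$.*

1. *$\mathcal M$ is tame.*
2. *$\mathcal M$ is homotopy equivalent to $TP$ for a cell complex $P$.*
3. *$J$ is bijective on $H^0\operatorname{Hom}(\mathcal M,\mathcal N)$ for every superconnection $\mathcal N$.*

*Proof.* Choose a quasi-isomorphism $P\to\mathcal M$ from a cell complex. Its adjoint $f:TP\to\mathcal M$ is a quasi-isomorphism by Lemma 3.2.2.

If (1) holds, the cone of $f$ is tame and acyclic, so (2) follows from Proposition 3.3.2. Statement (2) implies (1) by Lemma 3.2.2, and it implies (3) by Proposition 3.2.3. If (3) holds, then $J$ is fully faithful on the two objects $TP$ and $\mathcal M$. So $f$ is a homotopy equivalence, which gives (2).

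Thus $J$ is fully faithful on tame superconnections. Its restriction to $\widehat{\mathcal P}(\mathscr A)[\alpha]$ is essentially surjective by Lemma 3.2.2. ∎

To identify subcategories we use homotopy transfer; compare [Bl] and [Ant, §3.3].

**Lemma 3.3.4.** *Let $(E,\mathbb E)$ be a superconnection and $(E',\partial)$ a complex of locally projective twisted modules. Let $u:(E',\partial)\to(E,\mathbb E_0)$ be a homotopy equivalence with a homotopy inverse $v$ such that $vu=1$. Then $(E,\mathbb E)$ is homotopy equivalent to a superconnection $(E',\partial+v\nabla u+\cdots)$.*

*Proof.* Choose $k$ with $uv-1=[\mathbb E_0,k]$. After the usual modification we have $ku=0$, $vk=0$ and $k^2=0$. Extend the three maps $\mathscr A$-linearly. The perturbation $\delta=\mathbb E-\mathbb E_0$ raises form degree, so $\Sigma=\sum_{n\ge0}\delta(k\delta)^n$ is a finite sum. The perturbation lemma [Cr] gives the differential $\partial+v\Sigma u$, the mutually inverse homotopy equivalences $u+k\Sigma u$ and $v+v\Sigma k$, and the homotopy $k+k\Sigma k$.

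Take the graded commutator of any term in these formulas with $a\in\mathscr A$. This replaces one factor $\delta$ at a time by $da$, which commutes with $u$, $v$ and $k$ up to sign. Each resulting term contains $ku$, $vk$ or $k^2$. The only exception comes from $v\delta u$ and equals $da$. So the new differential satisfies the Leibniz rule and the other three maps are $\mathscr A$-linear. ∎

### 3.4 de Rham algebra

Let $X=M$, $\mathscr R=\underline{\mathbb K}$ and $\mathscr A=\Omega^*_M$. Assumptions (A1) and (A2) are classical. We take all twists on one fixed good cover, and we write $\widehat{\mathcal P}(M)[\alpha]$ for $\widehat{\mathcal P}(\Omega^*_M)[\alpha]$.

**Definition 3.4.1.** A superconnection is *complete* if every point is the centre of a coordinate ball $U$, contained in some $U_i$, on which $E_i$ has a homogeneous basis $(e_s)$ with $\nabla_\xi e_s=0$. Here $\xi$ is the radial vector field. Complete superconnections form the dg-category $\widehat{\mathcal P}^c(M)[\alpha]$.

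This is a condition on $\nabla$ alone. In finite rank it always holds, by parallel transport along rays.

**Lemma 3.4.2.** *On such a ball, $\mathcal M_i|_U\cong\Omega^*_U\otimes_{\mathbb K}V$ as a dg-module, for a complex $V$ of vector spaces.*

*Proof.* This is the radial gauge argument. Let $\iota_\xi$ act on the form factor and put $\Theta=\mathbb E\iota_\xi+\iota_\xi\mathbb E$. This operator commutes with $\mathbb E$. Since $\mathbb E_0$ anticommutes with $\iota_\xi$, the operator $\Theta$ preserves the finite filtration by form degree. On the graded pieces it acts by
$$f\,dx^I\otimes e_s\mapsto(\xi f+|I|f)\,dx^I\otimes e_s.$$

Let $W$ be the span of the $e_s$ over $\mathbb K$. Sections of $E_i$ on $U$ are smooth $W$-valued functions that locally take values in a finite-dimensional subspace. On such functions the kernel of $\xi$ is $W$. For $p\ge1$ the operator $\xi+p$ has the inverse
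$$f\mapsto\int_0^1t^{p-1}f(tx)\,dt.$$
This is a function of the same kind, because the cone over a compact set is compact.

Hence $\Theta$ is bijective on sections of positive form degree, and the subcomplex $V=\ker\Theta\subset\mathcal M_i(U)$ projects isomorphically onto $W$. The map of dg-modules $\Omega^*_U\otimes V\to\mathcal M_i|_U$ is an isomorphism on graded pieces, and so it is an isomorphism. ∎

A finite module over a stalk extends to a neighbourhood, so the lemma proves (A3). It also shows that a complete superconnection is locally finite and has locally constant cohomology sheaves. Let $D_{\mathrm{lc}}(\underline{\mathbb K})^\alpha$ be the full subcategory of complexes with locally constant cohomology.

**Remark 3.4.3.** Scalar curvature is a special case, by the construction of [Ant, §7.2]. For a closed 2-form $h$, choose $\beta_i$ and $\lambda_{ij}$ with $h=d\beta_i$, $\beta_i-\beta_j=d\lambda_{ij}$ and $\lambda_{ii}=0$. Put
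$$\check h_{ijk}=\exp(\lambda_{ij}+\lambda_{jk}-\lambda_{ik}).$$
An untwisted graded bundle with $\mathbb E^2=h$ gives the flat operators $\mathbb E-\beta_i$, glued by $\phi_{ij}=e^{\lambda_{ij}}$. This construction is reversible. It preserves morphism complexes, local finiteness and completeness. Thus Antweiler's category $\mathcal P(M)^\infty[h]$ is the full subcategory of $\widehat{\mathcal P}^c(M)[\check h]$ of objects of finite total rank.

**Theorem 3.4.4.** *For every twist $\alpha$, the functor $J$ gives equivalences*
$$H^0(\widehat{\mathcal P}(M)[\alpha])\simeq D(\underline{\mathbb K})^\alpha,\qquad H^0(\widehat{\mathcal P}^c(M)[\alpha])\simeq D_{\mathrm{lc}}(\underline{\mathbb K})^\alpha.$$
*The essential image of the superconnections of finite total rank consists of the objects of $D_{\mathrm{lc}}(\underline{\mathbb K})^\alpha$ whose cohomology has finite total rank.*

*Proof.* By Theorem 3.3.3 and Lemma 3.4.2, only essential surjectivity onto the two subcategories remains. Let $P$ be a cell complex with locally constant cohomology, and put $E=\Omega^0\otimes_{\mathbb K}P$. The cohomology $E'=\Omega^0\otimes H^*(P)$ of $E$ consists of vector bundles. These are projective, so the identity of $E'$ lifts to a quasi-isomorphism $u:(E',0)\to E$.

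Since $\mathbb K$ is a field, each $E_x$ is the sum of its cohomology and a contractible complex. So each $u_x$ is a homotopy equivalence. By Lemma 3.3.1, applied to its cone, $u$ is a homotopy equivalence. Any homotopy inverse $v$ satisfies $vu=1$, as $E'$ has zero differential.

Lemma 3.3.4 transfers $TP$ to $E'$. The new connection $v\nabla u$ is the one induced on cohomology, namely $d\otimes1$. On a ball in $U_i$ all the sheaves $H^n(P)_i$ are constant, so the result is complete. Its total rank is that of $H^*(P)$. ∎

### 3.5 Dolbeault algebra

Let $X$ be a complex manifold, $\mathscr R=\mathcal O_X$ and $\mathscr A=\Omega^{0,*}_X$. Block [Bl, Lemma 4.5] shows that a superconnection of finite total rank is locally isomorphic to $\mathscr A\otimes_{\mathcal O_X}V$, where $V$ is a complex of holomorphic vector bundles of the same ranks. This gives (A3). For transversely holomorphic foliations, (A3) follows in the same way from the local reduction in [Ze], so Theorem 3.3.3 applies to them too.

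**Definition 3.5.1.** A superconnection is *Fredholm* if there are integers $a\le b$ such that $(E,\mathbb E_0)$ is locally homotopy equivalent to a complex of vector bundles of finite rank in degrees $[a,b]$.

We impose neither local finiteness nor a global bound on these ranks.

**Theorem 3.5.2.** *For every twist $\alpha$ we have $H^0(\widehat{\mathcal P}(\Omega_X^{0,*})[\alpha])\simeq D(\mathcal O_X)^\alpha$. Moreover, $J$ is an equivalence from the homotopy category of Fredholm superconnections to the category $D^b_{\mathrm{coh}}(X)^\alpha$ of complexes with bounded coherent cohomology.*

*Proof.* The first claim is Theorem 3.3.3. Let $\mathcal M$ be Fredholm. Near a point $x$, choose a finite complex $E'$ and mutually inverse homotopy equivalences $u:E'\to E$ and $v:E\to E'$. After shrinking and splitting off contractible summands, we may assume that the differential of $E'$ vanishes at $x$. Then $vu$ is the identity on the fibre at $x$. So it is invertible nearby, and we can arrange $vu=1$.

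By Lemma 3.3.4 and Block's result, $\mathcal M$ is homotopy equivalent near $x$ to $\mathscr A\otimes V$, with $V$ finite free in degrees $[a,b]$. Hence $\mathcal M$ is tame and $J\mathcal M\in D^b_{\mathrm{coh}}(X)^\alpha$. In particular $J$ is fully faithful on Fredholm objects.

Conversely, let $P$ be a cell complex with coherent cohomology in degrees $[a,b]$. By the syzygy theorem, each point has a neighbourhood $W$ on which $P$ is isomorphic in the derived category to a finite free complex $V$ in degrees $[a-\dim X,b]$. Theorem 3.3.3 for $W$ shows that $TP|_W$ and $\mathscr A\otimes V$ are homotopy equivalent. Reducing modulo $\mathscr A^{>0}$ shows that $TP$ is Fredholm. ∎

## 4 Complete superconnections and projective representations

We return to the de Rham case and fix a base point $x_0\in U_0$.

### 4.1 Twisted presheaves on balls

**Definition 4.1.1.** Let $\mathcal B$ be the set of pairs $b=(U_b,i_b)$, where $U_b\subset U_{i_b}$ is open and homeomorphic to a Euclidean space. Write $b\le c$ if $U_b\subset U_c$, and put $b_*=(U_0,0)$. For $b\le c\le d$, let $\alpha_{bcd}$ be the value of $\alpha_{i_bi_ci_d}$ on $U_b$.

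A *twisted presheaf* $N$ consists of vector spaces $N(b)$ and maps $\rho_{bc}:N(c)\to N(b)$ for $b\le c$, such that
$$\rho_{bb}=1,\qquad \rho_{bc}\rho_{cd}=\alpha_{bcd}\rho_{bd}.$$
Let $D_{\mathrm{lc}}(\mathcal B)^\alpha$ be the full subcategory of the derived category in which all $\rho_{bc}$ are quasi-isomorphisms.

Twisted presheaves are the modules over a linear category with a one-dimensional morphism space for each relation $b\le c$. Since $M$ is connected, a morphism in $D_{\mathrm{lc}}(\mathcal B)^\alpha$ is invertible as soon as it is invertible at $b_*$. A twisted sheaf $F$ gives the twisted presheaf $rF(b)=F_{i_b}(U_b)$.

**Lemma 4.1.2.** *The functor $Rr:D_{\mathrm{lc}}(\underline{\mathbb K})^\alpha\to D_{\mathrm{lc}}(\mathcal B)^\alpha$ is an equivalence. For a superconnection $\mathcal M$ we have $Rr(J\mathcal M)\cong r\mathcal M$.*

*Proof.* The left adjoint $a$ of $r$ is sheafification on each $U_i$, and it is exact. Suppose $F$ has locally constant cohomology and $x\in U_b$. Then $R\Gamma(U_b,F_{i_b})\to F_x$ is an isomorphism, by the hypercohomology spectral sequence, which converges by (S2). So the counit $aRrF\to F$ is invertible.

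For $N\in D_{\mathrm{lc}}(\mathcal B)^\alpha$, the sheaf $H^n(aN)$ is constant on $U_b$ with value $H^nN(b)$. So the unit is invertible as well. The last claim follows from (S1) and (S2). ∎

### 4.2 Curvature elements

Let $PM$ be the space of Moore paths ending at $x_0$, and let $\pi:PM\to M$ be the fibration given by the initial point. The Moore loop space $\Omega M=\pi^{-1}(x_0)$ acts on $PM$ from the left: the path $\lambda*\gamma$ runs first through $\gamma$. The space $PM$ deformation retracts to the unit $e$. Both spaces are metrizable and locally contractible. By a *line* we mean a locally constant sheaf of one-dimensional vector spaces.

**Definition 4.2.1.** A *multiplicative line* is a line $\Lambda$ on $\Omega M$ with associative and unital isomorphisms $\Lambda_\lambda\otimes\Lambda_{\lambda'}\to\Lambda_{\lambda*\lambda'}$, locally constant in $(\lambda,\lambda')$. A *$\Lambda$-equivariant line* $\mathcal L$ on an $\Omega M$-space is defined in the same way by isomorphisms $\Lambda_\lambda\otimes\mathcal L_y\to\mathcal L_{\lambda*y}$.

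The shuffle product makes the normalized chains $C_*(\Omega M;\Lambda)$ a dg-algebra. We write $\widehat{\mathrm{Rep}}(\Omega M)[\Lambda]$ for the dg-category of its K-projective left dg-modules. Its homotopy category is $D(C_*(\Omega M;\Lambda))$.

Choose a basis vector in every stalk of $\Lambda$, using the unit at $e$. The structure constants of the product and of transport along 1-simplices then form a curvature element in the sense of [Ant, §5.1]. Every curvature element arises this way. Isomorphisms of multiplicative lines are the twists between curvature elements considered there, and $C_*(\Omega M;\Lambda)$ is the twisted chain algebra. Antweiler uses smooth loops, which form a weakly equivalent simplicial monoid.

**Lemma 4.2.2.** *For a twist $\alpha$ there is a $\pi^*\alpha^{-1}$-twisted line $\mathcal L_\alpha$ on $PM$, together with a basis of $(\mathcal L_\alpha)_0$ at $e$. This pair is unique up to unique isomorphism. The line $\Lambda_\alpha=(\mathcal L_\alpha)_0|_{\Omega M}$ is canonically multiplicative, and $\mathcal L_\alpha$ is $\Lambda_\alpha$-equivariant.*

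*Proof.* Existence and uniqueness follow from the contractibility of $PM$. Let $\mu:\Omega M\times PM\to PM$ be the action. Since $\pi\mu=\pi\,\mathrm{pr}_2$, the line $\mathcal Hom(\Lambda_\alpha\boxtimes\mathcal L_\alpha,\mu^*\mathcal L_\alpha)$ is untwisted. Its evident trivialization on the deformation retract $\Omega M\times\{e\}$ extends uniquely. This defines the action, and by restriction the product. It suffices to check associativity on $\Omega M\times\Omega M\times\{e\}$ and unitality at $e$, where both hold by construction. ∎

**Proposition 4.2.3.**

1. *Every multiplicative line is isomorphic to some $\Lambda_\alpha$.*
2. *Isomorphism classes of $\alpha'\alpha^{-1}$-twisted lines $\ell$ on $M$ correspond bijectively to isomorphisms $t_\ell:\Lambda_{\alpha'}\to\Lambda_\alpha$ of multiplicative lines. Here $t_\ell$ is the restriction of the isomorphism $\mathcal L_{\alpha'}\otimes\pi^*\ell\cong\mathcal L_\alpha$ determined by a basis of $\ell_{x_0}$.*

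*Proof.* Let $\Lambda$ be multiplicative, let $W\subset M$ be open and contractible, and let $\gamma\in\pi^{-1}W$. The orbit map $\Omega M\to\pi^{-1}W$ of $\gamma$ is equivariant and is a homotopy equivalence. It therefore induces an equivalence on $\Lambda$-equivariant lines. An equivariant line on $\Omega M$ is canonically the tensor product of $\Lambda$ with its stalk at $e$. We conclude:

(∗) The stalk at $\gamma$ is an equivalence from $\Lambda$-equivariant lines on $\pi^{-1}W$ to one-dimensional vector spaces.

(1) By (∗) we can choose $\Lambda$-equivariant lines over the $U_i$ and isomorphisms between them over the $U_i\cap U_j$. The failure of the cocycle condition is a twist, which we call $\alpha^{-1}$. With a basis at $e$, the resulting twisted line is $\mathcal L_\alpha$. Acting on this basis gives an isomorphism $\Lambda\to\Lambda_\alpha$. It is multiplicative, by the uniqueness of the extension in Lemma 4.2.2.

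(2) For trivial $\Lambda$, statement (∗) says that $\pi^*$ identifies lines on $W$ with equivariant lines on $\pi^{-1}W$. By gluing, the same holds for twisted lines on $M$. Up to isomorphism, the only $\pi^*(\alpha'\alpha^{-1})$-twisted line on $PM$ is $\mathcal L_{\alpha'}^{-1}\otimes\mathcal L_\alpha$, and its automorphisms are scalars. So the classes $[\ell]$ correspond to its equivariant structures over the trivial multiplicative line.

As in Lemma 4.2.2, an action map is uniquely and freely determined by its restriction to $\Omega M\times\{e\}$. This restriction is a trivialization of $\Lambda_{\alpha'}^{-1}\otimes\Lambda_\alpha$. The action is associative and unital exactly when the trivialization is multiplicative. ∎

### 4.3 Curved representations of the loop space

Put $A=C_*(\Omega M;\Lambda_\alpha)$ and
$$G(b)=C_*(\pi^{-1}U_b;(\mathcal L_\alpha)_{i_b}).$$
Each $G(b)$ is a left $A$-module. For $b\le c$, the inclusion and the inverse gluing map of $\mathcal L_\alpha$ give $g_{cb}:G(b)\to G(c)$. These maps satisfy $g_{dc}g_{cb}=\alpha_{bcd}g_{db}$, so $G$ is a bimodule. Since $\pi$ is a fibration, all $g_{cb}$ and the inclusion $A\to G(b_*)$ are quasi-isomorphisms.

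For a complex $N$ of twisted presheaves, let $G\otimes^L_{\mathcal B}N$ be the direct sum totalization of the bar construction
$$[n]\mapsto\bigoplus_{b_0\le\dots\le b_n}G(b_0)\otimes N(b_n).$$
The outer faces are given by $g$ and $\rho$, and the $k$-th inner face multiplies by $\alpha_{b_{k-1}b_kb_{k+1}}$. Following this by the bar resolution over $A$ gives a dg-functor $\mathrm{Mon}_\alpha$ with values in $\widehat{\mathrm{Rep}}(\Omega M)[\Lambda_\alpha]$.

**Proposition 4.3.1.** *For $N\in D_{\mathrm{lc}}(\mathcal B)^\alpha$, the map*
$$\eta_N:N(b_*)\to G\otimes^L_{\mathcal B}N,\qquad n\mapsto e\otimes n,$$
*is a quasi-isomorphism. The functor $\mathrm{Mon}_\alpha$ induces an equivalence $D_{\mathrm{lc}}(\mathcal B)^\alpha\simeq D(A)$.*

*Proof.* First let $N$ be concentrated in degree zero, so that $N=rF$ for a twisted local system $F$. Then $\mathcal F=\mathcal L_\alpha\otimes\pi^*F$ is an untwisted local system on $PM$. The isomorphism $\rho_{b_0b_1}\cdots\rho_{b_{n-1}b_n}$ identifies each summand of the bar construction with
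$$G(b_0)\otimes N(b_0)=C_*(\pi^{-1}U_{b_0};\mathcal F).$$
The zeroth face becomes the inclusion of chains, and the other faces become identities. So the bar construction computes the homology of $\operatorname{hocolim}_b\operatorname{Sing}(\pi^{-1}U_b)$ with coefficients in $\mathcal F$. By Theorem 2.3 this is $H_*(PM;\mathcal F)=\mathcal F_e$. Hence $\eta_N$ is a quasi-isomorphism.

The case of bounded cohomology follows by truncation. If $N$ has cohomology in degrees $\le n$, then so do the source and the target of $\eta_N$, because chains lie in non-positive degrees. Let $N$ be bounded above. The cone of $\eta_N$ agrees with that of $\eta_{\tau_{\le -n}N}$ for every $n$, so it is acyclic. Finally, $N=\operatorname{colim}_n\tau_{\le n}N$ in general, and both sides commute with this colimit.

The right adjoint of $G\otimes^L_{\mathcal B}-$ is given by $\Psi(Y)(b)=R\operatorname{Hom}_A(G(b),Y)$. It takes values in $D_{\mathrm{lc}}(\mathcal B)^\alpha$. Evaluation at $e$ gives $\Psi(Y)(b_*)\cong Y$, so $\Psi$ is conservative. Under this identification the unit at $b_*$ is $\eta_N$. Thus the unit is invertible on $D_{\mathrm{lc}}(\mathcal B)^\alpha$. By the triangle identity and conservativity, the counit is invertible too. ∎

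**Theorem 4.3.2.** *For every twist $\alpha$, the dg-functor*
$$\mathrm{Mon}_\alpha\circ r:\widehat{\mathcal P}^c(M)[\alpha]\to\widehat{\mathrm{Rep}}(\Omega M)[\Lambda_\alpha]$$
*is a quasi-equivalence. The essential image of the superconnections of finite total rank consists of the modules with finite-dimensional total cohomology.*

*Proof.* Both dg-categories are pretriangulated, so it suffices to consider homotopy categories. Combine Theorem 3.4.4, Lemma 4.1.2 and Proposition 4.3.1. ∎

### 4.4 Projective representations of the loop space

**Definition 4.4.1.**

1. An object of $\widehat{\mathrm{PF}}_\infty(M)$ is a pair $(\alpha,\mathcal M)$ with $\mathcal M\in\widehat{\mathcal P}^c(M)[\alpha]$. A morphism to $(\alpha',\mathcal M')$ is an $\alpha'\alpha^{-1}$-twisted line $\ell$ together with a class in $H^0\operatorname{Hom}(\ell\otimes\mathcal M,\mathcal M')$, taken modulo isomorphisms of $\ell$. Composition uses the tensor product of lines.
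2. An object of $\widehat{\mathrm{PRep}}(\Omega M)$ is a pair $(\Lambda,Y)$ with $Y\in D(C_*(\Omega M;\Lambda))$. A morphism to $(\Lambda',Y')$ is an isomorphism $t:\Lambda'\to\Lambda$ of multiplicative lines together with an element of $\operatorname{Hom}(t^*Y,Y')/\mathbb K^*$.

By Remark 3.4.3, $\check h'\check h^{-1}$-twisted lines are line bundles with a connection of curvature $h'-h$. So Antweiler's categories $\mathrm{PF}_\infty(M)$ and $\mathrm{LPRep}(\Omega M)$ are equivalent to full subcategories of these two categories.

**Theorem 4.4.2.** *The assignment $(\alpha,\mathcal M)\mapsto(\Lambda_\alpha,\mathrm{Mon}_\alpha(r\mathcal M))$ extends to an equivalence*
$$\widehat{\mathrm{PF}}_\infty(M)\to\widehat{\mathrm{PRep}}(\Omega M).$$
*It restricts to an equivalence between the superconnections of finite total rank and all projective representations with finite-dimensional total cohomology.*

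*Proof.* Let $\ell$ be an $\alpha'\alpha^{-1}$-twisted line, and choose a basis of $\ell_{x_0}$. Write $G'$ for the bimodule belonging to $\alpha'$. Proposition 4.2.3 gives isomorphisms $G'(b)\otimes r\ell(b)\cong G(b)$, linear along $t_\ell$. In the bar construction, apply $\rho_{b_0b_1}\cdots\rho_{b_{n-1}b_n}$ to the factor $r\ell(b_n)$ and then use these isomorphisms. This commutes with the faces, and so gives a natural isomorphism
$$\mathrm{Mon}_{\alpha'}(r(\ell\otimes\mathcal M))\cong t_\ell^*\,\mathrm{Mon}_\alpha(r\mathcal M).$$
It is compatible with tensor products of lines, and a change of basis multiplies it by a scalar. We therefore obtain a functor.

The automorphism group of $\ell$ is $\mathbb K^*$. Hence the morphism sets of $\widehat{\mathrm{PF}}_\infty(M)$ are
$$\coprod_{[\ell]}H^0\operatorname{Hom}(\ell\otimes\mathcal M,\mathcal M')/\mathbb K^*.$$
The functor is bijective on the index set by Proposition 4.2.3(2), and on each piece by Theorem 4.3.2. Essential surjectivity and the last claim follow from Proposition 4.2.3(1) and Theorem 4.3.2. ∎

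## 5 Curved $\infty$-local systems of arbitrary rank

### 5.1 Reduction to objects of degree zero

**Definition 5.1.1.** A *based category* is a triangulated category $\mathcal T$ with a t-structure and countable products and coproducts, together with a functor $\omega:\mathcal T\to D(\mathbb K)$. We require $\omega$ to be exact, t-exact and conservative, and to preserve these products and coproducts.

An example is $D_{\mathrm{lc}}(\mathcal B)^\alpha$ with $\omega N=N(b_*)$.

**Lemma 5.1.2.** *Let $\Phi:\mathcal T\to\mathcal T'$ be an exact functor of based categories with $\omega'\Phi\cong\omega$. Suppose that its essential image contains the heart of $\mathcal T'$. Suppose also that it is bijective on $\operatorname{Hom}(L,L'[n])$ for all $n$ and all $L,L'$ in the heart of $\mathcal T$. Then $\Phi$ is an equivalence.*

*Proof.* Applying $\omega$ and $\omega'$ shows that $\Phi$ is t-exact and preserves countable products and coproducts. It also shows that every object of either category satisfies
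$$\operatorname{hocolim}_n\tau_{\le n}V\cong V\cong\operatorname{holim}_n\tau_{\ge-n}V.$$

By the five lemma, $\Phi$ is fully faithful on bounded objects. If $V$ is bounded above and $W$ is bounded below, then $\operatorname{Hom}(V,W)=\operatorname{Hom}(\tau_{\ge-n}V,\tau_{\le n}W)$ for large $n$. So $\Phi$ is bijective on this group. The homotopy colimit removes the condition on $V$, and then the homotopy limit removes the condition on $W$.

The essential image is therefore triangulated and closed under countable products and coproducts. It contains the heart, so by the two formulas it is all of $\mathcal T'$. ∎

### 5.2 Comparison with representations

Let $S$ be a connected simplicial set and $H\in Z^2(S;\mathbb K^*)$ a normalized cocycle. We use the formulas of [Ant, §4] without finiteness conditions.

**Definition 5.2.1.** For families $V,V'$ of graded vector spaces indexed by $S_0$, put
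$$\operatorname{Hom}^k(V,V')=\prod_{n\ge0}\prod_{\sigma\in S_n}\operatorname{Hom}^{k-n}(V_{\sigma_0},V'_{\sigma_n}).$$
For $\sigma\in S_n$ define
$$\delta f(\sigma)=\sum_{0<p<n}(-1)^{n-p}f(\partial_p\sigma),$$
$$(gf)(\sigma)=\sum_{p=0}^n(-1)^{p(|g|-n+p)}H(\sigma_{0,p,n})\,g(\sigma_{p,\dots,n})f(\sigma_{0,\dots,p}).$$
An object of $\widehat{\mathrm{Loc}}(S)[H]$ is a family $V$ with an element $\mathbb V\in\operatorname{Hom}^1(V,V)$ such that $\delta\mathbb V+\mathbb V^2=0$. Then $\mathbb V$ assigns differentials to vertices and chain maps to edges. We require these chain maps to be quasi-isomorphisms. The differential on morphisms is
$$df=\delta f+\mathbb V'f-(-1)^{|f|}f\mathbb V.$$

An object $(L,\mathbb L)$ concentrated in degree zero is called *flat*. It is a system of isomorphisms along edges with $\mathbb L(\sigma_{02})=H(\sigma)\mathbb L(\sigma_{12})\mathbb L(\sigma_{01})$. For flat $L$ and $L'$, conjugation makes $\mathcal Hom(L,L')$ an ordinary local system.

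**Lemma 5.2.2.**

1. *For flat objects, $\operatorname{Hom}(L,L')\cong C^*(S;\mathcal Hom(L,L'))$, naturally in $S$.*
2. *Pullback along a weak equivalence $S'\to S$ is an equivalence on flat objects and their closed morphisms of degree zero.*

*Proof.* (1) As in [Ant, §4.5], send $f$ to $\sigma\mapsto\mathbb L'(\sigma_{0n})^{-1}f(\sigma)$. The relation for $\mathbb L'$ absorbs the factors $H$ in the two outer terms of the differential.

(2) Let $S^H$ consist of the pairs $(\sigma,c)$, where $\sigma\in S_n$ and $c$ is a normalized $\mathbb K^*$-valued 1-cochain on $\Delta^n$ with coboundary $\sigma^*H$. Then $S^H\to S$ is the Kan fibration with fibre $B\mathbb K^*$ classified by $H$. The rule $(\gamma,c)\mapsto c\,\mathbb L(\gamma)$ identifies flat objects with those representations of the fundamental groupoid of $S^H$ in which each loop $c$ of a fibre acts as the scalar $c$. The base change of $S'\to S$ along this fibration is again a weak equivalence, and the claim follows. ∎

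**Lemma 5.2.3.** *For any vertex $x$, the functor $\omega V=(V_x,\mathbb V(x))$ makes $H^0(\widehat{\mathrm{Loc}}(S)[H])$ a based category. Its heart consists of the objects isomorphic to flat ones.*

*Proof.* Shifts and cones are given by the usual formulas. Products and coproducts are formed vertex by vertex.

If $\omega V=0$, then every $V_y$ is acyclic, because $S$ is connected. Contractions of the $V_y$ form a 0-cochain $k$ with $dk=1+\nu$, where $\nu$ vanishes on vertices. The series $\sum(-\nu)^n$ is finite on each simplex. So $k(1+\nu)^{-1}$ contracts $V$, and $\omega$ is conservative.

On simplices of dimension at least two, $\mathbb V$ has negative degree. Hence the families
$$V^{<n}\oplus\ker(V^n\to V^{n+1})\quad\text{and}\quad V^{<n}\oplus\operatorname{im}(V^{n-1}\to V^n)$$
are subobjects of $V$. Their inclusions split as maps of families, so they give distinguished triangles. This provides the truncations.

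It also shows that an object with cohomology in degrees $\le0$ is equivalent to one concentrated in those degrees. The same holds for degrees $\ge1$, and for degree $0$. If $V$ is concentrated in degrees $\le0$ and $V'$ in degrees $\ge1$, then $\operatorname{Hom}^0(V,V')=0$. Thus we have a t-structure with the stated heart. ∎

By Lemmas 5.1.2 and 5.2.2, a weak equivalence of simplicial sets induces a quasi-equivalence on $\widehat{\mathrm{Loc}}$. So smooth and continuous simplices give the same result, and we put $\widehat{\mathrm{Loc}}(M)[H]=\widehat{\mathrm{Loc}}(\operatorname{Sing}M)[H]$.

Since the cover is good, there are flat objects $\mathbf 1_i$ of rank one on the $U_i$ and isomorphisms $\theta_{ij}:\mathbf 1_i\to\mathbf 1_j$ on the intersections, with $\theta_{ii}=1$. Define a twist $\alpha$ by
$$\theta_{jk}\theta_{ij}=\alpha_{ijk}\theta_{ik}.$$
Up to sign convention this is the usual passage from singular to Čech cocycles. Hence $[H]\mapsto[\alpha]$ is a bijection.

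**Theorem 5.2.4.** *There is a quasi-equivalence $\widehat{\mathrm{Loc}}(M)[H]\to\widehat{\mathrm{Rep}}(\Omega M)[\Lambda_\alpha]$. The image of $V$ is naturally quasi-isomorphic to $V_{x_0}$ as a complex.*

*Proof.* Define a dg-functor $\Phi$ to complexes of twisted presheaves by
$$\Phi V(b)=\operatorname{Hom}_{U_b}(\mathbf 1_{i_b},V),\qquad\rho_{bc}(f)=f|_{U_b}\,\theta_{i_bi_c}.$$
Each $U_b$ is contractible. By Lemmas 5.1.2 and 5.2.2, the fibre at any $x\in U_b$ is an equivalence $H^0(\widehat{\mathrm{Loc}}(U_b)[H])\to D(\mathbb K)$. So evaluation $\Phi V(b)\to V_x$ is a quasi-isomorphism. Thus $\Phi$ takes values in $D_{\mathrm{lc}}(\mathcal B)^\alpha$ and is compatible with $\omega$. We verify the two hypotheses of Lemma 5.1.2.

Let $F$ be a twisted local system. The flat objects $\mathbf 1_i\otimes F_i$ glue along the maps $\theta_{ij}^{-1}\otimes\phi_{ij}$ to a flat object on $\bigcup_i\operatorname{Sing}U_i$. This subcomplex is weakly equivalent to $\operatorname{Sing}M$. By Lemma 5.2.2 the object extends to a flat object $L$ on $M$, and $\Phi L\simeq H^0\Phi L\cong rF$.

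Let $L,L'$ be flat, and put $N=H^0\Phi L\subset\Phi L$. Evaluation $\mathbf 1_{i_b}\otimes N(b)\to L|_{U_b}$ is an isomorphism. Identify $N(b_n)$ with $N(b_0)$ as in Proposition 4.3.1. The bar resolution of $N$ then computes $R\operatorname{Hom}(\Phi L,\Phi L')$ as the totalization of
$$\prod_{b_0\le\dots\le b_n}\operatorname{Hom}_{\mathbb K}(N(b_n),\Phi L'(b_0))\cong\prod_{b_0\le\dots\le b_n}C^*(U_{b_0};\mathcal Hom(L,L')).$$
The map induced by $\Phi$ is restriction from $C^*(M;\mathcal Hom(L,L'))$. It is a quasi-isomorphism by Theorem 2.3.

So $\Phi$ induces an equivalence with $D_{\mathrm{lc}}(\mathcal B)^\alpha$. By Proposition 4.3.1, the dg-functor $\mathrm{Mon}_\alpha\circ\Phi$ has the stated properties. ∎

### 5.3 Relation with Koszul duality

Let $S\subset\operatorname{Sing}M$ consist of the simplices all of whose vertices are $x_0$. This inclusion is a weak equivalence. Write $C^H_*(M)$ for the curved coalgebra of normalized $H$-twisted chains on $S$.

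Its cobar construction $B=\mathrm{Cobar}(C^H_*(M))$ is the free algebra on symbols $[\sigma]$ of degree $1-n$, one for each non-degenerate $\sigma\in S_n$ with $n\ge1$. We set $[\sigma]=1$ for the degenerate edge and $[\sigma]=0$ for all other degenerate simplices. The differential is
$$d[\sigma]=-\sum_{0<p<n}\Big((-1)^p[\partial_p\sigma]+(-1)^{n(p+1)}H(\sigma_{0,p,n})[\sigma_{p,\dots,n}][\sigma_{0,\dots,p}]\Big).$$
For an edge $\gamma$, the customary cobar generator is $[\gamma]-1$.

**Theorem 5.3.1.** *The dg-algebras $\mathrm{Cobar}(C^H_*(M))$ and $C_*(\Omega M;\Lambda_\alpha)$ are connected by a zig-zag of quasi-isomorphisms.*

*Proof.* Let $\mathcal N\subset\widehat{\mathrm{Loc}}(S)[H]$ be the normalized dg-subcategory. For its objects, $\mathbb V$ is $1$ on the degenerate edge and $0$ on the other degenerate simplices. Its morphisms vanish on all degenerate simplices. The proof of Lemma 5.2.3 applies to $\mathcal N$. The flat objects are the same, and normalized cochains compute cohomology with local coefficients. So the inclusion is a quasi-equivalence by Lemma 5.1.2.

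The equation $\delta\mathbb V+\mathbb V^2=0$ says that the objects of $\mathcal N$ are the dg $B$-modules, with $[\sigma]$ acting by $\mathbb V(\sigma)$. Regarding $B$-linear maps as 0-cochains gives a dg-functor from dg $B$-modules to $\mathcal N$. Moreover
$$\operatorname{Hom}_{\mathcal N}(V,V')=\operatorname{Hom}_B(B\otimes C^H_*(M)\otimes V,V'),$$
where the twisted tensor product is semi-free by its filtration by simplicial degree.

Let $W$ be the span of the generators of $B$. The twisted tensor product is the cone of
$$B\otimes W\otimes V\to B\otimes V,\qquad b\otimes w\otimes v\mapsto bw\otimes v-b\otimes wv.$$
Since $B$ is free on $W$, this map is injective with cokernel $V$. So the twisted tensor product is a semi-free resolution of $V$. In particular, $\operatorname{Hom}_B(B,V')\to\operatorname{Hom}_{\mathcal N}(B,V')$ is a quasi-isomorphism. Thus the object $B$ corepresents $H^0\omega$, and its endomorphism algebra is quasi-isomorphic to $B^{\mathrm{op}}$.

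The quasi-equivalences
$$\mathcal N\to\widehat{\mathrm{Loc}}(S)[H]\leftarrow\widehat{\mathrm{Loc}}(M)[H]\to\widehat{\mathrm{Rep}}(\Omega M)[\Lambda_\alpha]$$
preserve $H^0\omega$. In the last category this functor is corepresented by the free module $A$, whose endomorphism algebra is $A^{\mathrm{op}}$. So $B$ and $A$ correspond up to homotopy equivalence. Their endomorphism algebras $B^{\mathrm{op}}$ and $A^{\mathrm{op}}$ are therefore quasi-isomorphic. ∎

## 6 Examples

**Proposition 6.1.** *The category $\widehat{\mathcal P}^c(M)[\alpha]$ has a non-contractible object if and only if $\alpha$ is trivial on $\pi_2(M)$. For scalar curvature $h$, this means that $\exp\int_{S^2}f^*h=1$ for every smooth map $f:S^2\to M$.*

*Proof.* By Theorem 3.4.4, there is such an object exactly when there is a non-zero twisted local system. Let $q:\widetilde M\to M$ be the universal cover. Then $H^2(\widetilde M,\mathbb K^*)=\operatorname{Hom}(\pi_2(M),\mathbb K^*)$.

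If $q^*\alpha$ is trivial, there is a twisted line $\ell$ on $\widetilde M$, and $q_!\ell$ is a non-zero twisted local system. Conversely, let $F\ne0$ be a twisted local system. The local system $\mathcal End(q^*F)$ is untwisted, hence constant. An idempotent of rank one in one stalk therefore extends globally. Its image is a twisted line, so $q^*\alpha$ is trivial. ∎

**Example 6.2.** Let $M=\mathbb R^2/\mathbb Z^2$ and $h=\vartheta\,dx\wedge dy$. The components of $\Omega M$ are contractible. So $C_*(\Omega M;\Lambda_{\check h})$ is quasi-isomorphic to the twisted group algebra of $\mathbb Z^2$, the quantum torus
$$\mathbb K\langle u^{\pm1},v^{\pm1}\rangle/(uv-e^\vartheta vu).$$
If $e^\vartheta$ is not a root of unity, taking determinants shows that this algebra has no non-zero module of finite dimension. Then $\mathcal P(M)^\infty[h]\simeq0$, while $\widehat{\mathcal P}^c(M)[\check h]$ is the full derived category of the quantum torus. This applies to every real $\vartheta\ne0$.

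**Example 6.3.** Infinite rank is needed for coherent sheaves even on compact manifolds. For a primary Hopf surface $X$, the exponential sequence gives $H^2(X,\mathcal O_X^\times)\cong H^3(X,\mathbb Z)\cong\mathbb Z$. The determinant of a twisted smooth bundle of rank $n$ shows that $n$ annihilates the class of the twist in $H^3(X,\mathbb Z)$. So for non-trivial $\alpha$, every superconnection of finite rank is zero. Yet $D^b_{\mathrm{coh}}(X)^\alpha$ contains all skyscraper sheaves, and Theorem 3.5.2 represents them.

**Example 6.4.** Tameness is not automatic. On $M=\mathbb R$, let $E=\Omega^0\otimes\mathbb K[t]$ in degree zero, with $\nabla=d+t\,dx$. Comparing the highest powers of $t$ shows that $\nabla$ has no non-zero flat germs. Choose a cell complex $P$ quasi-isomorphic to $J(E,\nabla)$. Then $H^0(P)=0$, so $\Omega^0\otimes P$ has no cohomology in degree zero, whereas $E\ne0$. Hence $(E,\nabla)$ and $TP$ are not homotopy equivalent, although their images under $J$ are isomorphic. So $J$ is not fully faithful on the category of all superconnections.
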